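\documentclass{amsproc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title[Actions of $\SL(3,\Q)$ on the sphere]{Global rigidity of the actions
of $\SL(3,\Q)$ and $\SL(3,\Z[1/m])$ on the sphere by homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 37C85, secondary 37E30, 57S25.}

\keywords{group action, semiconjugacy, projective action,
crystallographic group, continuum}

\begin{abstract}
Let $R$ be a subring of $\Q$ other than $\Z$. We prove that every
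faithful action of $\SL(3,R)$ on the $2$-sphere by homeomorphisms is
semiconjugate, by a map with connected fibres, to the projective action
or to its dual. Neither differentiability nor closeness to the projective
action is assumed. For $R=\Q$ this answers the two-dimensional case of a
question of Gonen Cohen.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a subring of $\Q$ different from $\Z$, for instance
$\Z[1/m]$ with $m\geq2$ or $\Q$ itself, and let $\Gamma=\SL(3,R)$.
Denote by $\Sp$ the sphere of rays in $\R^3$ and by $[v]$ the ray through
a nonzero vector $v$. The formula $\gamma[v]=[\gamma v]$ defines the
{\em projective action} of $\Gamma$ on $\Sp$. Composing it with the
automorphism
$$
\theta:\Gamma\to\Gamma,\qquad \theta(\gamma)={}^t\gamma^{-1},
$$
one gets the {\em dual action}. An action
$\rho:\Gamma\to{\rm Homeo}(S^2)$ is {\em semiconjugate} to an action
$\sigma$ on $\Sp$ if there is a continuous surjection $\Phi:S^2\to\Sp$ with
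$\Phi\circ\rho(\gamma)=\sigma(\gamma)\circ\Phi$ for all $\gamma\in\Gamma$.

For $n\geq2$, the smallest sphere on which $\SL(n+1,\Z)$ acts
nontrivially by homeomorphisms is $S^n$ (\cite{BV}). In this dimension
A. Brown, F. Rodriguez Hertz and Z. Wang classified the $C^r$
actions, $r>1$, of lattices in $\SL(n+1,\R)$ (\cite{BRW}). It follows, as
noted in \cite{GC}, that a nontrivial $C^r$ action of $\SL(n+1,\Q)$ on
$S^n$ is conjugate to the projective action or to its dual.

For homeomorphisms this is false. Refining a blow-up construction of
J. Bowden and K. Mann (\cite{BM}), S. Gonen Cohen obtained
continuum many pairwise nonconjugate actions of $\SL(n+1,\Q)$ on $S^n$
(\cite{GC}). All of them are semiconjugate to the projective action, and
it is asked in \cite{GC} whether, for $n\geq2$, there is a nontrivial
action which is semiconjugate neither to the projective action nor to its
dual.

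Our result settles this for $n=2$, and applies to much smaller groups.

\begin{Theorem} \label{main}
Every faithful action of $\Gamma=\SL(3,R)$ on $S^2$ by homeomorphisms is
semiconjugate to the projective action or to the dual action. The
semiconjugacy can be chosen so that each fibre is the intersection of a
decreasing sequence of closed discs.
\end{Theorem}

Semiconjugacies of this kind are known for $C^0$ small perturbations of
the boundary actions of uniform lattices (\cite{BM,CINS}). Here the
action is arbitrary. When $R=\Z[1/m]$, the group $\Gamma$ is a finitely
generated lattice in $\SL(3,\R)\times\prod_{q\mid m}\SL(3,\Q_q)$, and
any action with infinite image is faithful by the congruence subgroup
theorem (\cite{BMS}). The group $\SL(3,\Q)$ is simple, so we obtain

\begin{Corollary} \label{cor}
Every nontrivial action of $\SL(3,\Q)$ on $S^2$ by homeomorphisms is
semiconjugate to the projective action or to the dual action.
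\end{Corollary}

The proof uses the topology of the plane and a diagonal matrix of
infinite order. It does not decide the question of \cite{GC} for
$n\geq3$, nor the case $R=\Z$.

We fix some notation. Let $e_1,e_2,e_3$ be the standard basis and
$x_1,x_2,x_3$ the coordinates of $\R^3$. Put
$$
t_v=\begin{pmatrix}I&v\\0&1\end{pmatrix},\qquad
V=\{t_v\mid v\in R^2\},\qquad V^*=\theta(V).
$$
Let $M$ be the group of block matrices $\diag(A,1/\det A)$ with
$A\in{\rm GL}(2,R)$, and $M^+$ the subgroup where $\det A>0$. The
stabilizer of the hemisphere $\{x_3>0\}$ is $P=VM^+$. It acts affinely on
$\R^2$ through the identification $(\xi,\eta)\mapsto[\xi,\eta,1]$.
Choose a prime $q$ which is invertible in $R$, and set $N=q^3$ and
$$
g=\begin{pmatrix}1&-1&0\\1&0&0\\0&0&1\end{pmatrix},\quad
s=\begin{pmatrix}0&1&0\\1&0&0\\0&0&-1\end{pmatrix},\quad
z=\diag(q^{-1},q^{-1},q^2).
$$
Then $g$ has order $6$ and $sgs^{-1}=g^{-1}$. The elements
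$j=g^3=\diag(-1,-1,1)$ and $z$ are central in $M$, and
$zt_vz^{-1}=t_{v/N}$.

The ring $R$ is Euclidean and dense in $\R$. In particular $\Gamma$ is
perfect and is generated by $V$ and $V^*$. Call a linear form $\varphi$
on $R^3$ {\em primitive}, and an ordered pair $(\varphi,\psi)$ of forms
{\em basic}, if it is part of a basis of the dual module. The group
$\Gamma$ acts transitively on primitive forms and on basic pairs.

\section{Proof}

We begin by recalling the theorem of Brouwer, Ker\'ekj\'art\'o and
Eilenberg (see \cite{CK}).

\begin{theorem} \label{ker}
An orientation preserving homeomorphism of finite order of the sphere, or
of the closed disc, is topologically conjugate to a rotation.
\end{theorem}

The following classical facts about $S^2$ are used freely. The complement
of an open topological disc is a continuum. The components of the
complement of a continuum are simply connected. If two continua cover
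$S^2$, their intersection is connected (unicoherence). If a continuum $E$
meets a compact set $F$ and is not contained in it, every component of
$E\cap F$ meets the frontier of $F$ (boundary bumping).

The plan is as follows. The element $g$ and the integral translations in
$V$ generate a crystallographic group. We show that this group acts in
the standard way on an invariant open disc, unless it fixes the fixed
points of $g$. The contraction $z$ then gives an equivariant map from the
disc onto a hemisphere. Finally we prove that the translates of this map
agree on their overlaps and cover the sphere.

For the next four lemmas put $\zeta=e^{i\pi/3}$ and $\Lambda=\Z[\zeta]$,
and let $\Delta$ be the group of the maps $x\mapsto\zeta^ax+\lambda$ of
$\C$, where $a\in\Z$ and $\lambda\in\Lambda$. Write
$$
t_\lambda(x)=x+\lambda,\quad g(x)=\zeta x,\quad k(x)=1-x,\quad
h(x)=1+\zeta^2x.
$$
In the tiling of $\C$ by equilateral triangles with vertex set $\Lambda$,
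the elements $g$, $k$, $h$ generate respectively the stabilizers of the
vertex $0$, of the edge $[0,1]$ and of the triangle $0,1,\zeta$. Suppose
that $\Delta$ acts faithfully on $S^2$, preserving the orientation.
By Theorem \ref{ker} we may assume that $g$ acts as a rigid rotation of
order $6$. Let $p$ and $p'$ be its fixed points, the {\em poles}.

\begin{lemma} \label{meet}
If a continuum $Y\subset S^2$ is invariant under $g^2$ or $g^3$, then
$Y\cap gY\neq\emptyset$.
\end{lemma}

{\sc Proof:}
We may assume that $Y$ contains no pole. A connected open set which
misses the poles and is invariant under a nontrivial power of $g$
contains a loop of nonzero winding number about the axis: concatenate the
iterates of a path from a point to its image. Applying this to small
neighbourhoods of $Y$, we see that $Y$ separates the poles. Now $gY$
contains points at the highest and at the lowest latitude attained by
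$Y$. If $gY$ were disjoint from $Y$, then $gY$ and two meridian arcs
would join the poles in the complement of $Y$.
\qed
\smallskip

The next proof starts from a disc which just touches one of its images,
a device familiar from Brouwer theory (see \cite{G}).

\begin{lemma} \label{exist}
If $\Lambda$ does not fix $p$, there is a $\Delta$-equivariant embedding
$D:\C\to S^2$ with $D(0)=p$.
\end{lemma}

{\sc Proof:}
Call two points of $\Lambda$ {\em adjacent} if their distance is $1$. A
{\em wheel} is the graph spanned by a point of $\Lambda$ and its six
neighbours. The distances between its vertices are $1$, $\sqrt3$ and $2$,
and $\Delta$ is transitive on the pairs at each of these distances.

\smallskip
{\sc Step 1}. {\em A disc which touches its six neighbours}.
We have $t_1p\neq p$, since the $g$-conjugates of $t_1$ generate
$\Lambda$. If $t_1p=p'$, then $t_\lambda p=p'$ whenever $|\lambda|=1$,
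and $\zeta=1+\zeta^2$ gives $t_1p'=p'=t_1p$, which is impossible. So the
$g$-orbit of $t_1p$ has six points, and $t_\lambda p\neq p$ for
$0<|\lambda|\leq2$.

Let $B$ be the smallest closed round disc centred at $p$ which meets
$t_\lambda B$ for some $\lambda$ with $0<|\lambda|\leq2$. It has positive
radius and does not contain $p'$. Put $B_\lambda=t_\lambda B$, so that
$\gamma B_\lambda=B_{\gamma(\lambda)}$ for $\gamma\in\Delta$. By minimality,
\begin{equation} \label{e1}
B_\lambda\cap\Int B_\mu=\emptyset\quad\mbox{if }0<|\lambda-\mu|\leq2.
\end{equation}
We claim that
\begin{equation} \label{e2}
B_\lambda\cap B_\mu=\emptyset\quad\mbox{if }|\lambda-\mu|=\sqrt3\mbox{ or }2.
\end{equation}
It is enough to treat $B_1\cap g^aB_1$ for $a=2,3$. Suppose that this set
contains a point $x$ which is not a pole. Join $g^{-a}x$ to $x$ by an arc
lying in $\Int B_1$ except for its endpoints, and let $Y$ be the union of
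the $g^a$-iterates of this arc. The continua $Y$ and $gY$ pass through
the interiors of different discs. By (\ref{e1}), a common point would
lie in the $g^a$-orbits of both $x$ and $gx$. These orbits are disjoint,
contrary to Lemma \ref{meet}. Hence $B_1\cap g^aB_1\subset\{p'\}$.

If $p'\in B_1$, then $B_1\cap B_{\zeta^2}=\{p'\}$. The half-turn
$t_\zeta g^3$ exchanges $1$ and $\zeta^2$, so it fixes $p'$. Then
$t_\zeta$, and hence $\Lambda$, fixes $p'$, which gives $p'\in B$. This
proves (\ref{e2}). By the choice of $B$, it follows that
$B_\lambda\cap B_\mu\neq\emptyset$ whenever $\lambda$ and $\mu$ are adjacent.

\smallskip
{\sc Step 2}. {\em An embedded wheel}.
We look for a $k$-invariant arc $e$ from $p$ to $kp$ such that the arcs
$\gamma e$ corresponding to the edges $\gamma[0,1]$ of a wheel form an
embedded copy of that wheel. Choose $x\in B_0\cap B_1$. Then
$kx\in B_0\cap B_1$ as well. Let $\alpha$ be the union of the radii of
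$B$ ending at $x$ and $kx$, and put $J=\alpha\cup k\alpha$. For an edge
$\varepsilon=\gamma[0,1]$ put $J_\varepsilon=\gamma J$. It consists of
radii of the two discs attached to $\varepsilon$, ending at points common
to these two discs.

Suppose $kx=x$, and take $e=J$. Two edges with a common vertex $\lambda$
use different radii of $B_\lambda$, since $g$ acts freely on $\partial B$.
By (\ref{e1}) their arcs meet only at $t_\lambda p$. If the arcs of two
disjoint edges of a wheel met, the common point would lie in four discs.
Two of them would be nonadjacent, contrary to (\ref{e2}).

Suppose $kx\neq x$. Then $J$ is a Jordan curve on which $k$ has no fixed
point, so $k$ preserves both sides of $J$. Let
$$
Z=\bigcup\{B_\mu\mid \mu\neq0,1,\ |\mu|\leq2,\ |\mu-1|\leq2\}\setminus\{x,kx\}.
$$
These twelve points $\mu$ span a connected graph. By (\ref{e2}), among
their discs only $B_\zeta$ and $B_{\bar\zeta}$ can contain $x$ or $kx$,
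and $\zeta$, $\bar\zeta$ are not adjacent. Hence $Z$ is connected. It
misses $J$ by (\ref{e1}). Let $O$ be the component of $S^2\setminus J$
not containing $Z$, and put $O_\varepsilon=\gamma O$.

Let $\varepsilon$ be another edge of a wheel containing $[0,1]$. A radius
in $J_\varepsilon$ which belongs to $B_\mu$, $\mu\neq0,1$, lies in
$Z\cup J$. A radius in $J_\varepsilon$ which belongs to $B_0$ or $B_1$
either is part of $J$, or meets $J$ only at the centre and ends in $Z$.
Thus $J_\varepsilon\cap O=\emptyset$, and likewise
$J\cap O_\varepsilon=\emptyset$. As $J\neq J_\varepsilon$, the domains
$O$ and $O_\varepsilon$ are disjoint. By Theorem \ref{ker}, $k$ acts on
$\overline O$ as a half-turn. A diameter from $p$ to $kp$ is the required
arc $e$.

\smallskip
{\sc Step 3}. {\em The developing map}.
In the embedded wheel centred at $p$, the complement of the Jordan curve
$e\cup he\cup h^2e$ is connected. So one side of this curve is a face of
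the wheel. Let $T$ be its closure. Having odd order, $h$ preserves $T$.
Choose a $k$-equivariant homeomorphism $[0,1]\to e$ sending $0$ to $p$.
By Theorem \ref{ker} it extends to an $h$-equivariant homeomorphism from
the triangle $0,1,\zeta$ onto $T$, and hence to a $\Delta$-equivariant
continuous map $D:\C\to S^2$.

Let $Q_r$ be the closed hexagon with vertices $r\zeta^a$. The six discs
$g^aT$ are the closures of distinct faces of the wheel, so $D$ is
injective on $Q_1$. The translates of $\Int Q_1$ cover $\C$. Therefore
$D$ is a local homeomorphism.

\smallskip
{\sc Step 4}. {\em Injectivity}.
Suppose that $D$ is not injective, and let $r\geq1$ be maximal such that
$D$ is injective on $\Int Q_r$. By compactness and local injectivity,
there are distinct $x,y\in Q_r$ with $D(x)=D(y)$. Since $D$ is open, both
points of any such pair lie on $\partial Q_r$.

We may assume that one of the two points, say $y$, lies on the short arc
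of $\partial Q_r$ from $x$ to $\zeta x$. Indeed, otherwise
$x,\zeta x,y,\zeta y$ are distinct and occur in this cyclic order. The
Jordan curve $D([0,x]\cup[0,y])$ then crosses its $g$-image at $p$, so the
two curves meet again. This forces $D(x)=D(\zeta x)$, and we replace $y$
by $\zeta x$.

Thus $x$ and $y$ lie in the union of two consecutive sides of $Q_r$, and
they are not its two endpoints. After a rotation, these sides consist of
the points $r+c\zeta^{\pm2}$, $0\leq c\leq r$. Since
$$
Q_r=\{u+v\zeta^{\pm2}\mid |u|,\,|v|,\,|u-v|\leq r\}
$$
and $r\geq1$, the point $r-1+c\zeta^{\pm2}$ lies in $Q_r$, and in
$\Int Q_r$ if $c<r$. So $x-1$ and $y-1$ lie in $Q_r$, one of them in the
interior, while $D(x-1)=D(y-1)$ by equivariance. This is impossible.
\qed
\smallskip

\begin{lemma} \label{grid}
Let $H=D(\C)$, and let $H'\subset S^2$ be a $\Lambda$-invariant open
disc. If a component of $H\cap H'$ is invariant under a finite index
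subgroup of $\Lambda$, then $H\subset H'$.
\end{lemma}

{\sc Proof:}
In this component, join a point to its images under two generators of the
subgroup. The translates of the two paths by the subgroup form a closed
subset of $H\cong\C$ all of whose complementary components are bounded.
The continuum $S^2\setminus H'$ misses this set. If it met $H$, it would
lie in one of those bounded components, which is incompatible with its
$\Lambda$-invariance.
\qed
\smallskip

\begin{lemma} \label{unique}
All embeddings as in Lemma \ref{exist} have the same image.
\end{lemma}

{\sc Proof:}
Let $H$ and $H'$ be two such images, and suppose $H'\not\subset H$. Let
$W$ be the component of $H\cap H'$ containing $p$. Follow an arc in $H'$
from $p$ until it first leaves $H$. The $g$-iterates of this half-open
arc form a connected, closed, unbounded, $g$-invariant subset $Y$ of $H$,
with $p\in Y\subset W$.

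Let $t$ be a translation in $\Delta$, and suppose $Y\cap tY=\emptyset$.
Let $S$ be the component of $H\setminus Y$ containing $tY$, and $S'$ the
component of $H\setminus tY$ containing $Y$. We have $gS\neq S$, for
otherwise $S$ would contain a loop winding around $p$, and this loop
would meet $Y$. So the connected set $Y\cup gS$ misses $tY$, whence
$gS\subset S'$. In the same way $g'S'\subset S$ for $g'=tgt^{-1}$. Therefore
$$
g'gS\subset g'S'\subset S\setminus tY.
$$
But $g'g$ has order $3$, and cannot map a set onto a proper subset.

Hence $W$ is $\Lambda$-invariant, and $H\subset H'$ by Lemma \ref{grid}.
Then $H/\Lambda$ is compact and open in the torus $H'/\Lambda$, so
$H=H'$, against our supposition. Thus $H'\subset H$, and the lemma
follows by symmetry.
\qed
\bigskip

From now on $\rho$ is a faithful action of $\Gamma$ on $S^2$, and we
write $\gamma y$ for $\rho(\gamma)(y)$. Since $\Gamma$ is perfect, it
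preserves the orientation. Let $p,p'$ be the fixed points of $g$. They
are also the only fixed points of $j$, so $M$ permutes them. The local
rotation numbers of $g$ at the two points are $1/6$ and $-1/6$ in some
order. Hence $z$ fixes both points, and $s$ exchanges them.

\begin{lemma} \label{chart}
Assume that $V$ does not fix $p$. Then there are a $P$-invariant open
disc $H\ni p$ and a $P$-equivariant surjection $\pi:H\to\R^2$ such that
\\
(1) $\pi$ is proper and is a uniform limit of homeomorphisms, and each
fibre is the intersection of a decreasing sequence of closed discs,
\\
(2) the continuum $K=\pi^{-1}(0)$ contains $p$, and $z^ny$ tends to $K$
as $n\to\infty$ for every $y\in H$, and
\\
(3) $H\cap sH=\emptyset$; in particular $p'\notin H$.
\end{lemma}

{\sc Proof:}
Identify $V$ with $R^2$. The subgroup $\Z^2$ does not fix $p$. For
otherwise, being normalized by $s$, it would fix both $p$ and $p'$, and
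so would its $M$-conjugates, which generate $V$.

For each positive integer $n$ invertible in $R$, the group
$\Delta_n$ generated by $\frac1n\Z^2$ and $g$ is isomorphic to $\Delta$.
Lemma \ref{exist} provides a disc for each of these groups. By Lemma
\ref{unique}, applied to $\Delta_1$, all the discs coincide. Call the
common disc $H$. It is invariant under $V=\bigcup_n\frac1n\Z^2$. It is
also invariant under $z$, again by Lemma \ref{unique}, because $z$ fixes
$p$ and conjugates $\Delta_1$ to $\Delta_N$.

Identify $H$ with $\R^2$ so that $\Z^2$ acts by the standard
translations. We use the usual limit construction for expanding maps
(\cite{F}). The map $z^{-1}-N\,{\rm Id}$ is $\Z^2$-periodic, hence
bounded by a constant $c$. So the homeomorphisms $N^{-n}z^{-n}$ converge
uniformly to a map $\pi$ with
$$
\pi\circ z^{-1}=N\pi,\qquad |\pi-{\rm Id}|\leq c/(N-1).
$$
For $r>c/(N-1)$ and $w\in\R^2$, the closed discs
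$\{y\mid |z^{-n}y-N^nw|\leq r\}$ decrease with $n$, and their intersection
is $\pi^{-1}(w)$. This gives surjectivity, (1) and (2).

For $v\in R^2$, the map $t_v$ commutes with $\Z^2$. Its distance from the
translation by $v$ is therefore finite, and depends only on $v$ modulo
$\Z^2$. The vectors $N^nv$ lie in finitely many classes modulo $\Z^2$, so
$$
\pi(t_vy)=\lim_{n\to\infty}N^{-n}t_{N^nv}(z^{-n}y)=\pi(y)+v.
$$

Next let $\gamma\in M$ be such that $H\cap\gamma H\neq\emptyset$. The
disc $\gamma H$ is invariant under $V$ and $z$. Under iteration of $z$,
every point of $H\cap\gamma H$ tends to the compact set $K\cap\gamma K$.
This set meets only finitely many components of $H\cap\gamma H$, and $z$
permutes them. So there are no other components. A finite index subgroup
of $\Z^2$ preserves each component, and Lemma \ref{grid} gives
$H\subset\gamma H$. The same holds for $\gamma^{-1}$, whence $\gamma H=H$.

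Since $g$ has only one fixed point in $H$ and $sp=p'$, this proves (3).
It also shows that any $\gamma\in M$ fixing $p$ preserves $H$. Let $L$ be
the linear map defined by $\gamma t_v\gamma^{-1}=t_{Lv}$. Then $\gamma-L$
is periodic under a finite index subgroup of $\Z^2$, hence bounded. As
$\gamma$ commutes with $z$, we get $\pi\circ\gamma=L\circ\pi$. As $\gamma$
preserves the orientation, we get $\det L>0$, that is, $\gamma\in M^+$.
The stabilizer of $p$ has index two in $M$, so it equals $M^+$. Thus
$\pi$ is $P$-equivariant.
\qed
\smallskip

If $V^*$ does not fix $p$, we can apply Lemma \ref{chart} to
$\rho\circ\theta$, since $\theta(j)=j$. Denote the resulting objects by
$H^*$, $\pi^*$ and $K^*$. The disc $H^*$ is invariant under $V^*$ and
$M^+$, and its points tend to $K^*$ under iteration of $\theta(z)=z^{-1}$.

\begin{lemma} \label{nest}
If neither $V$ nor $V^*$ fixes $p$, then $H^*\subset K$ or $H\subset K^*$.
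\end{lemma}

{\sc Proof:}
Suppose $K^*\subset H$, and let $y\in H^*$. For large $n$ the points
$z^{-n}y$ lie in a compact subset of $H$. So $y\in H$ and $N^n\pi(y)$ is
bounded, that is, $y\in K$. Thus $K^*\subset H$ implies $H^*\subset K$.
Likewise $K\subset H^*$ implies $H\subset K^*$.

It remains to exclude that $K^*\not\subset H$ and $K\not\subset H^*$.
In that case
$$
X=K^*\cup(S^2\setminus H)\cup(S^2\setminus H^*)
$$
is a continuum, because the last two sets both contain $p'$. Choose
$\gamma=\diag(A,1)\in M^+$ with $\det A=1$ and ${\rm tr}\,A=1/q$. In a
suitable linear complex coordinate on $\R^2$ we have
$\pi^*\circ\gamma=e^{i\beta}\pi^*$, where $2\cos\beta=1/q$. Since $1/q$
is not an algebraic integer, $e^{i\beta}$ is not a root of unity.

The set $F=\{y\in K\cap H^*\mid |\pi^*(y)|=1\}$ is compact,
$\gamma$-invariant and disjoint from $X$. It is nonempty, since $K$ joins
$p\in K^*$ to the complement of $H^*$. It meets only finitely many
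components of $S^2\setminus X$. Hence one of them, $\Omega$, is preserved
by $\gamma^n$ for some $n>0$, and $F\cap\Omega$ is compact and nonempty.

As $\Omega$ is simply connected and lies in $H^*\setminus K^*$, the
argument of $\pi^*$ has a continuous branch $u$ on $\Omega$. The function
$u\circ\gamma^n-u$ is congruent to $n\beta$ modulo full turns, so it is a
nonzero constant. But $u$ is bounded on the $\gamma^n$-invariant set
$F\cap\Omega$, a contradiction.
\qed
\smallskip

The groups $V$ and $V^*$ generate $\Gamma$, and $s$ moves $p$, so they
cannot both fix $p$. By Lemma \ref{nest}, after replacing $\rho$ by
$\rho\circ\theta$ if necessary, we may make the following assumption.

\begin{assumption} \label{as}
The group $V$ does not fix $p$, and the orbit $V^*p$ lies in $K$.
\end{assumption}

Under this assumption we construct a semiconjugacy to the projective
action. For a primitive form $\varphi=x_3\circ\gamma^{-1}$ define
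$$
H_\varphi=\gamma H,\qquad
\Phi_\varphi:H_\varphi\to\Sp,\quad
\Phi_\varphi(y)=\gamma[\pi(\gamma^{-1}y),1].
$$
By $P$-equivariance, these depend only on the open hemisphere
$\{\varphi>0\}$, and $\Phi_\varphi$ is a proper map onto that hemisphere.
Since $x_3\circ s=-x_3$, Lemma \ref{chart} (3) gives
\begin{equation} \label{e3}
H_\varphi\cap H_{-\varphi}=\emptyset.
\end{equation}
The forms with $\varphi(e_3)=1$ are the $V^*$-translates of $x_3$. For
them, Assumption \ref{as} says that $p\in H_\varphi$ and
$\Phi_\varphi(p)=[e_3]$. By equivariance,
\begin{equation} \label{e4}
\gamma p\in H_\varphi\ \mbox{ and }\ \Phi_\varphi(\gamma p)=[\gamma e_3]
\quad\mbox{whenever }\varphi(\gamma e_3)=1.
\end{equation}

Let $U\subset P$ be the group of matrices fixing the forms $x_2$ and
$x_3$. Write $\pi=(\xi,\eta)$. The group $U$ acts on $\R^2$ by the maps
$(\xi,\eta)\mapsto(\xi+a\eta+b,\eta)$ with $a,b\in R$.

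\begin{lemma} \label{shear}
Let $X\subset S^2$ be connected and $U$-invariant, and let $Y\subset H$
be a continuum disjoint from $X$. Then $\eta(X\cap H)$ misses the
interior of the interval $\eta(Y)$.
\end{lemma}

{\sc Proof:}
Suppose that $x\in X\cap H$ and that $\eta(x)$ is interior to $\eta(Y)$.
Move the origin of $\R^2$ to $\pi(x)$. Then $U$ still acts by maps of the
above form, with $(a,b)$ ranging over a dense subset of $\R^2$. Choose
$c,\delta>0$ such that $|\xi|<c$ on $Y$, and such that $Y$ contains
points with $\eta>2\delta$ and points with $\eta<-2\delta$.

Horizontal translations in $U$ give two images of $Y$ lying over the
columns $\{c<\pm\xi<4c\}$. Both run from $\{\eta<-2\delta\}$ to
$\{\eta>2\delta\}$. Next take $a$ large and $b$ close to $\mp a\delta$.
This gives two images of $Y$ which run from $\{\xi<-5c\}$ to
$\{\xi>5c\}$, and on which $|\eta\mp\delta|<\delta/2$ wherever
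$|\xi|\leq5c$.

These conditions persist when $\pi$ is replaced by a homeomorphism
uniformly close to it. In the resulting coordinates, the four continua
cross lengthwise the four sides of a rectangular frame around $x$. So $x$
lies in a bounded component of the complement of their union. This union
misses $X$, and hence the connected set $X$ is a bounded subset of $H$.
But $X$ contains the unbounded orbit $Ux$.
\qed
\smallskip

\begin{lemma} \label{overlap}
Let $(\varphi,\psi)$ be a basic pair. If $y\in H_\varphi$ and $\psi$ is
positive on the ray $\Phi_\varphi(y)$, then $y\in H_\psi$.
\end{lemma}

{\sc Proof:}
Consider the function $\eta_{\varphi,\psi}=(\psi/\varphi)\circ\Phi_\varphi$
on $H_\varphi$. For the pair $(x_3,x_2)$ it is $\eta$. Put
$y_0=t_{(0,1)}p$. By (\ref{e4}), $y_0$ lies in $H_{x_2}\cap H_{x_3}$, and
both $\Phi_{x_2}$ and $\Phi_{x_3}$ send it to $[0,1,1]$. Apply Lemma
\ref{shear} to $X=H_{x_2}$, which contains $y_0$, and to
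$X=S^2\setminus H_{x_2}$. Since $\Gamma$ is transitive on basic pairs, we
obtain the following for every basic pair $(\varphi,\psi)$ and every
continuum $Y\subset H_\varphi$.
\\
(a) If $Y\cap H_\psi=\emptyset$, then $1$ is not interior to
$\eta_{\varphi,\psi}(Y)$.
\\
(b) If $Y\subset H_\psi$, then $H_\psi$ contains every $y\in H_\varphi$
such that $\eta_{\varphi,\psi}(y)$ is interior to $\eta_{\varphi,\psi}(Y)$.

By (\ref{e3}) and unicoherence, $E=S^2\setminus(H_{x_1}\cup H_{-x_1})$ is
a continuum. The involutions $j$ and $t_{(0,1)}jt_{(0,1)}^{-1}$ both
change $x_1$ into $-x_1$, so their fixed points lie in $E$. In particular
$E$ contains $p'$ and $y_0$.

Fix $r>N$. Let $F$ be the set of points of $H_{x_2}\cap H_{x_3}$ at which
the four functions
$$
\eta_{x_3,x_1},\quad\eta_{x_3,x_2},\quad\eta_{x_2,x_1},\quad\eta_{x_2,x_3}
$$
all have absolute value at most $r$. By properness $F$ is compact. It
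contains $y_0$ but not $p'$. By boundary bumping there is a continuum
$Y\subset E\cap F$ which contains $y_0$ and a point where one of the four
functions has absolute value $r$.

The functions $\eta_{x_3,x_1}$ and $\eta_{x_2,x_1}$ vanish at $y_0$. By
(a), applied with $\psi=\pm x_1$, their values on $Y$ lie in $[-1,1]$. So
it is $\eta_{x_3,x_2}$ or $\eta_{x_2,x_3}$ that attains $\pm r$ on $Y$.
Both equal $1$ at $y_0$. By (b) there is a basic pair $(\varphi,\psi)$
for which
$$
\eta_{\varphi,\psi}^{-1}(I)\subset H_\psi,\quad
\mbox{where }I=(1,r)\mbox{ or }I=(0,1).
$$
By transitivity this holds for $(x_3,x_2)$. The matrix
$\diag(q^{-1},q^2,q^{-1})$ preserves $H_{x_2}$ and $H_{x_3}$ and
multiplies $\eta$ by $N$. The intervals $N^nI$, $n\in\Z$, cover
$(0,\infty)$. This proves the lemma for $(x_3,x_2)$, and hence for all
basic pairs.
\qed
\bigskip

We can now glue the maps $\Phi_\varphi$. Let $\varphi,\psi$ be any two
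primitive forms, and suppose that $\Phi_\varphi(y)\neq\Phi_\psi(y)$ for
some $y\in H_\varphi\cap H_\psi$. As $R$ is a principal ideal domain, the
dual module has a basis $f_1,f_2,f_3$ with $\varphi,\psi\in Rf_1+Rf_2$.
As $R$ is dense in $\R$, there is a form
$$
\chi=af_1+bf_2\pm f_3,\qquad a,b\in R,
$$
which is positive on $\Phi_\varphi(y)$ and negative on $\Phi_\psi(y)$. The
pairs $(\varphi,\chi)$ and $(\psi,-\chi)$ are basic. Lemma \ref{overlap}
gives $y\in H_\chi\cap H_{-\chi}$, contrary to (\ref{e3}). Therefore the
maps $\Phi_\varphi$ define a continuous $\Gamma$-equivariant surjection
$$
\Phi:\bigcup_\varphi H_\varphi\to\Sp.
$$

Finally let $\mathcal C=\{\pm x_1,\pm x_2,\pm x_3\}$ and
$W=\bigcup_{\varphi\in\mathcal C}H_\varphi$. By Lemma \ref{overlap}, if
$y\in W$ and $\psi\in\mathcal C$ is positive on $\Phi(y)$, then
$y\in H_\psi$. Regard $\Sp$ as the unit sphere. The six closed caps
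$\{\psi\geq1/\sqrt3\}$, $\psi\in\mathcal C$, cover $\Sp$, and so
$$
W=\bigcup_{\psi\in\mathcal C}\Phi_\psi^{-1}\bigl(\{\psi\geq1/\sqrt3\}\bigr).
$$
Each $\Phi_\psi$ is proper, so the nonempty open set $W$ is compact.
Hence $W=S^2$, and $\Phi$ is a semiconjugacy to the projective action.
Each of its fibres is a fibre of some $\Phi_\psi$, and has the stated form
by Lemma \ref{chart} (1). If $\rho$ was replaced by $\rho\circ\theta$ in
Assumption \ref{as}, the same map is a semiconjugacy from the original
action to the dual action. Theorem \ref{main} is proved.

\end{document}
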